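\documentclass[twocolumn,amsmath,amssymb,prl]{revtex4}
\def\kbar{{\mathchar'26\mkern-9mu k}}

\begin{document}

\title{Exact Limits to the Universality of the Anderson Transition\\ in the Quasiperiodic Kicked Rotor}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the critical exponent measured with the quasiperiodic kicked rotor, $\nu=1.63\pm0.05$, is not shared by all rotors of the same effective dimension and symmetry. If the kick parameters fluctuate randomly from one momentum class to the next, however weakly, any metal-insulator transition has $\nu\ge2$. This holds for the average localization length, for the typical one, and for the exponent given by finite-time scaling. Correlated fluctuations raise the last bound above any given value, and changing the dispersion relation on an arbitrarily small fraction of the momentum classes removes the metal altogether.
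\end{abstract}

\maketitle

Interference between multiply scattered waves can bring transport in a disordered medium to a halt~\cite{Anderson}. In dimension $d\ge3$, a continuous transition separates this insulating regime from a diffusive one, and the localization length diverges there with an exponent $\nu$~\cite{Abrahams,Evers}. The exponent is expected to be \textbf{universal}: once the dimension and the symmetry are fixed, neither the statistics of the disorder nor the dispersion relation should matter. For the three-dimensional (3D) orthogonal class, simulations give $\nu\simeq1.571$~\cite{Slevin}. The most direct experimental test was made with kicked cold atoms by Lopez \emph{et al.}~\cite{Lopez}, who found $\nu=1.63\pm0.05$ for nine sets of parameters. In this letter, we ask whether this value survives changes of microscopic details beyond any such finite list, and prove that it does not.

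Exact results on the transition are scarce. A proof of extended states at weak disorder has recently been announced~\cite{OpenAI}, but the strongest rigorous statement we know on $\nu$ remains the inequality $\nu\ge2/d$ of Chayes, Chayes, Fisher and Spencer~\cite{CCFS}, which formalizes the Harris criterion~\cite{Harris} and has been extended in several directions~\cite{Extensions}. In 3D it gives $2/3$, far below the measured value. For localization, it also assumes that a suitable finite-size length can be defined, and it has been argued that the intrinsic length need not obey it~\cite{Pazmandi}.

With cold atoms, the mobility edge has now been located directly in a speckle potential~\cite{Yu}, but the exponents come from the kicked rotor. This system localizes in momentum space~\cite{FGP}, and each additional incommensurate frequency in the drive supplies one synthetic dimension~\cite{Casati}. Its 3D transition has been observed and characterized~\cite{Chabe,Critical}. Its membership of the Anderson class is supported by field theory~\cite{Tian} and by simulations, which give $\nu=1.59\pm0.01$~\cite{EPL}. The 4D version yields $\nu=1.07\pm0.16$~\cite{Madani}, and related multifrequency maps have been studied numerically~\cite{Yamada}.

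Our starting point is that a static perturbation of the rotor is constant along the synthetic dimensions. In the equivalent 3D lattice it forms \emph{layers}, so that a cube of side $L$ contains of order $L$ independent variables instead of $L^{3}$. For layered magnets, the Harris criterion is known to become $\nu\ge2$~\cite{Layered}. We have not found this remark applied to the rotor. We turn it into proofs that concern the dynamics of the infinite system, with no auxiliary finite-size length. Besides the change of measure of Ref.~\cite{CCFS}, we borrow the rare-stretch strategy of Giacomin and Toninelli~\cite{GT} and the idea that insulating inclusions limit 1D transport~\cite{Griffiths}.

The Hamiltonian of Ref.~\cite{Lopez} is
\begin{equation}
H=\frac{p^{2}}{2}+K\cos x\,[1+\varepsilon f(t)]\sum_{j}\delta(t-j),
\label{eq:H}
\end{equation}
with $[x,p]=i\kbar$ and $f(t)=\cos(\omega_{2}t+\theta_{2})\cos(\omega_{3}t+\theta_{3})$, where we allow for arbitrary phases $\theta=(\theta_2,\theta_3)$. We write $p=\kbar(n+\beta)$, where $\kbar\beta$ is the initial momentum and the integer $n$ is the momentum transfer. One period of evolution is $U_{t}=e^{-i\Phi}e^{-iC_{t}}$. Here $\Phi$ is diagonal, with entries $\phi_{n}=\kbar(n+\beta)^{2}/2$, and
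\begin{equation}
C_{t}=\sum_{n}\frac{K_{n}[1+\varepsilon_{n}f(t)]}{2\kbar}
\big(|n+1\rangle\langle n|+|n\rangle\langle n+1|\big).
\label{eq:C}
\end{equation}
Equation~(\ref{eq:H}) corresponds to $(K_{n},\varepsilon_{n})=u$ on every bond, where $u=(K,\varepsilon)$ is the control point. Our reference perturbation, case A of Table~\ref{tab}, is
\begin{equation}
(K_{n},\varepsilon_{n})=h(u+\sigma g_{n}),\qquad\sigma>0.
\label{eq:noise}
\end{equation}
The $g_{n}$ are independent standard Gaussian vectors, fixed in time. The map $h$ is the projection on a fixed rectangle, say $[1,20]\times[0,1]$. It keeps $K_n$ away from zero and ensures that $\|C_{t}\|\le\kappa$ for a constant $\kappa$. Any path in the $(K,\varepsilon)$ plane may be followed. For a path at fixed $\varepsilon$, noise on $K$ alone is enough.

The usual 3D mapping~\cite{Casati} is unaffected. Replacing $\omega_{i}t+\theta_{i}$ by new coordinates $x_{i}$ turns $C_t$ into a real, symmetric, short-range matrix on the 3D momentum lattice. The dimension and the orthogonal symmetry are thus those of Eq.~(\ref{eq:H}), which is recovered as $\sigma\to0$.

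\begin{table}[t]
\begin{tabular}{c|l|c|c}
 & Perturbation & Control & Exponent\\
\hline\hline
 & none (measured~\cite{Lopez}) & $K,\varepsilon$ & $1.63\pm0.05$\\
\hline
A & white noise on the kicks & $K,\varepsilon$ & $\nu\ge2$\\
\hline
B & correlated noise on the kicks & $K,\varepsilon$ & $\nu\ge2/(1+\gamma)$\\
\hline
C & random kinetic phases & $\lambda$ & $\nu\ge2$\\
\hline
D & dilute linear phases & $K,\varepsilon$ & no metal\\
\end{tabular}
\caption{\label{tab}The four perturbations considered. All preserve the effective dimension and the symmetry. In A and B the amplitude $\sigma$ is arbitrarily small, and so is the fraction of modified sites in D. In A and C the bound holds for the three definitions of $\nu$ given in the text. In B it holds for the finite-time exponent, with $-1<\gamma<1$.}
\end{table}

We write $U(t,s)=U_{t-1}\cdots U_{s}$ and $\psi_{t}=U(t,0)|0\rangle$. Brackets $\langle\cdot\rangle_{u}$ denote the average over the noise and over any fixed distribution of $\beta$ and $\theta$, which includes a thermal cloud. For a large integer $R$ we set
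\begin{equation}
r=\lceil R/\sqrt{\ln R}\,\rceil,\qquad L=R+r=R+o(R),
\end{equation}
and call $P$ and $Q$ the projectors on $|n|\le r$ and $|n|>R$.

There are three natural ways of defining $\nu$. The first uses the \emph{average} length $\xi_{\rm av}$, the infimum of the $\ell$ for which
\begin{equation}
\sup_{t}\,\langle\|Q\psi_{t}\|^{2}\rangle_{u}\le{\rm const}\times e^{-R/\ell}
\quad\text{for all }R.
\label{eq:av}
\end{equation}
The second uses the \emph{typical} length $\xi_{\rm typ}$, which ignores rare samples. It is the infimum of the $\ell$ such that, for all large $R$ and uniformly in $\beta$ and $\theta$,
\begin{equation}
{\rm Prob}\Big[\sup_{s\le t}\|QU(t,s)P\|^{2}\le e^{-R/\ell}\Big]\ge\frac12 .
\label{eq:typ}
\end{equation}
The third is the one used in experiments. One measures $\Lambda=\langle n^{2}\rangle t^{-2/z}$, or $\Lambda=\Pi_{0}^{-2}t^{-2/z}$ with $\Pi_{0}$ the average population of the zero-momentum class, where $z=3$ in 3D. Finite-time scaling~\cite{Chabe} states that, along a unit vector $\hat e$ crossing the critical line at $u_c$,
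\begin{equation}
\lim_{t\to\infty}\Lambda\big(u_{c}+v\,t^{-1/(z\nu)}\hat e,\;t\big)=F(v),
\label{eq:fts}
\end{equation}
with $F$ not constant and $0<F(0)<\infty$. We treat the three definitions with two tools.

The first tool is locality. Let us expand each kick in a Taylor series. Since $C_{t}$ couples only neighbors, the block of $U(t,s)$ between two sets of sites at distance at least $D$ has a norm bounded by $\eta_{D}(\kappa(t-s))$, where
\begin{equation}
\eta_{D}(y)=\sum_{j\ge D}\frac{y^{j}}{j!}\le\Big(\frac{ey}{D}\Big)^{D}\quad(D\ge y).
\label{eq:eta}
\end{equation}
In particular, the probability of $|n|\ge D$ is at most $e^{-2D}$ when $D\ge e^{2}\kappa t$, and $\|n^{2}\psi_{t}\|=O(t^{2})$. Also, $\eta\equiv\eta_{r}(\kappa)$ decreases faster than any exponential of $R$.

We define a \emph{truncated} rotor, marked by a tilde, by deleting all bonds that are not inside the window $|n|\le L$. Its evolution in the window involves only $2L$ bonds and $2L+1$ phases. On states supported in $|n|\le R$, the Taylor series of the full and truncated kicks agree up to order $r$. Hence $\|(U_{t}-\tilde U_{t})\varphi\|\le2\eta+2\|Q\varphi\|$ for any normalized $\varphi$. The identity
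\[
U(t,s)-\tilde U(t,s)=\sum_{j=s}^{t-1}\tilde U(t,j+1)(U_{j}-\tilde U_{j})U(j,s)
\]
then gives
\begin{equation}
\|[U(t,s)-\tilde U(t,s)]\varphi\|\le2\sum_{j=s}^{t-1}\big(\eta+\|QU(j,s)\varphi\|\big),
\label{eq:duhamel}
\end{equation}
and the same holds with $U$ and $\tilde U$ exchanged. We measure the leak out of $|n|\le R$ up to an integer time $T\ge1$ by
\[
Y=\max_{t\le T}\langle\|Q\psi_{t}\|^{2}\rangle^{1/2}
\ \ \text{or}\ \ 
Z=\max_{0\le s\le t\le T}\|QU(t,s)P\| .
\]
Equation~(\ref{eq:duhamel}) and the triangle inequality imply
\begin{equation}
\tilde Y\le3T(Y+\eta),\qquad Y\le3T(\tilde Y+\eta),
\label{eq:leak}
\end{equation}
and the same pair of inequalities for $Z$ and $\tilde Z$.

The second tool compares two control points $u$ and $u'$ at distance $\delta$. Let $X$ be any quantity between 0 and 1 that depends on the noise only inside the window, and set $A=-\ln\langle X\rangle_{u}$ and $A'=-\ln\langle X\rangle_{u'}$. We claim that
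\begin{equation}
\big|\sqrt{A'}-\sqrt{A}\big|\le\sqrt{B},\qquad B=L\delta^{2}/\sigma^{2}.
\label{eq:master}
\end{equation}
This is a standard Gaussian inequality~\cite{Wang}, with a short proof. The law of the $2L$ vectors $u'+\sigma g_{n}$ has the density $e^{\delta S-\Psi(\delta)}$ with respect to that of the vectors $u+\sigma g_{n}$. Here $S$ is a centered Gaussian variable and $\Psi(y)=\ln\langle e^{yS}\rangle_u=Ly^{2}/\sigma^{2}$. For $\mu>1$, H\"older's inequality and $X\le1$ give
\begin{equation}
\langle X\rangle_{u'}\le\langle X\rangle_{u}^{1-1/\mu}\,e^{\Psi(\mu\delta)/\mu-\Psi(\delta)},
\label{eq:holder}
\end{equation}
that is, $A'\ge(1-1/\mu)A-(\mu-1)B$. If $A>B$, the choice $\mu=\sqrt{A/B}$ yields $\sqrt{A'}\ge\sqrt{A}-\sqrt{B}$, which is trivially true if $A\le B$. Exchanging $u$ and $u'$ completes the proof. The argument also applies at fixed $\beta$ and $\theta$.

We begin with the average length. Suppose that Eq.~(\ref{eq:av}) holds at $u$ and that $\delta<\sigma/\sqrt{\ell}$. Take $T=\lfloor e^{aR}\rfloor$ with $a>0$ small. By Eq.~(\ref{eq:leak}), $\tilde Y^{2}\le e^{-(1/\ell-2a)R+o(R)}$ at $u$. We apply Eq.~(\ref{eq:master}) to $X=\|Q\tilde\psi_{t}\|^{2}$ for each $t\le T$, and return to the full rotor with Eq.~(\ref{eq:leak}). At $u'$ this gives
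\[
-\frac{\ln Y^{2}}{R}\ge\Big(\sqrt{\frac1\ell-2a}-\frac{\delta}{\sigma}\Big)^{2}-2a-o(1).
\]
For $a$ small enough and $R$ large, the right side exceeds $a$. The probability of $|n|>R$ at time $t$ is therefore below $e^{-aR}$ for all large $R\ge a^{-1}\ln t$, so that $\langle n^{2}\rangle_{u'}=O(\ln^{2}t)$. In other words, \emph{if $\langle n^{2}\rangle_{u'}/\ln^{2}t$ is unbounded, then for every $u$}
\begin{equation}
\xi_{\rm av}(u)\ge\frac{\sigma^{2}}{|u-u'|^{2}} .
\label{eq:R1}
\end{equation}
At a metal-insulator transition there are diffusive points $u'$ arbitrarily close to $u_{c}$. Equation~(\ref{eq:R1}) then holds with $u'=u_{c}$, and $\nu\ge2$. No scaling hypothesis has been used.

We next consider the exponent that is actually measured. Assume Eq.~(\ref{eq:fts}), and assume that the critical wave packet has a single scale: $\langle|n|^{q}\rangle_{u_{c}}=O(t^{q/z})$ for every $q>0$. Both assumptions belong to the scaling picture under test. The second reflects the scale-invariant critical distribution with rapidly decaying tails observed in Ref.~\cite{Critical}. We show that, \emph{for every $\zeta>1/(2z)$,}
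\begin{equation}
\frac{\Lambda(u,t)}{\Lambda(u_{c},t)}\to1\quad\text{\emph{uniformly for }}|u-u_{c}|\le t^{-\zeta}.
\label{eq:R2}
\end{equation}

Choose $1/z<y<2\zeta$, $R=\lceil t^{y}\rceil$ and $T=t$, and call negligible whatever decays faster than every power of $t$. At $u_{c}$, Markov's inequality gives $Y^{2}=O(t^{-q(y-1/z)})$ for all $q$. Thus $Y$ is negligible, and so is $\tilde Y$ by Eq.~(\ref{eq:leak}). Since $B=O(t^{y-2\zeta})$ tends to zero, Eq.~(\ref{eq:master}) shows that $\tilde Y$ is negligible at $u$ as well. By Eq.~(\ref{eq:duhamel}), $\langle\|\psi_{t}-\tilde\psi_{t}\|^{2}\rangle$ is negligible at both points. Truncation therefore changes $\Pi_{0}$ by a negligible amount. The same is true of $\langle n^{2}\rangle$, because $\|n^{2}\psi_{t}\|$ and $\|n^{2}\tilde\psi_{t}\|$ are $O(t^{2})$.

Now let $X$ be the zero-momentum population of $\tilde\psi_{t}$, or its second moment divided by $L^{2}$. At $u_{c}$ the mean of $X$ is at least a power of $t$, since $0<F(0)<\infty$. Hence $A=O(\ln t)$, and Eq.~(\ref{eq:master}) gives $|A'-A|\le2\sqrt{AB}+B\to0$. This proves Eq.~(\ref{eq:R2}). If $\nu$ were smaller than 2, we could choose $1/(2z)<\zeta<1/(z\nu)$, and $F$ would be constant. Hence $\nu\ge2$, whatever the value of $z$.

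One might suspect that these two bounds are artifacts of disorder averaging~\cite{Pazmandi}, and that the usual exponent survives in a typical sample. To exclude this, we show that an insulating window acts as a barrier for the whole system. Fix $\ell>0$, take $T=\lfloor e^{R/(8\ell)}\rfloor$, and let $R$ be so large that $\eta\le T^{-4}$. We call a window \emph{opaque} if $\tilde Z\le6T^{-3}$. This property depends only on the variables inside the window. By Eq.~(\ref{eq:leak}), it follows from $Z\le T^{-4}$, and it implies $Z\le21T^{-2}$ whatever lies outside.

Let $\chi$ and $\chi_{+}$ be the projectors on $n\le0$ and $n>R$. Since $\chi_{+}\chi=0$,
\[
\chi_{+}U(t,0)\chi=\sum_{s=0}^{t-1}\chi_{+}U(t,s+1)\,[U_{s},\chi]\,U(s,0).
\]
The commutator consists of the two off-diagonal blocks of $U_{s}$. Its norm is at most 1, and $\|(1-P)[U_{s},\chi]\|\le\eta$ by Eq.~(\ref{eq:eta}). Inserting $P+(1-P)$ to its left gives
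\begin{equation}
\|\chi_{+}U(t,0)\chi\|\le T(Z+\eta)\le22/T\qquad(t\le T).
\label{eq:barrier}
\end{equation}
The same bound holds for crossing in the opposite direction, and for an opaque window centered on any site.

Suppose now that, at fixed $\beta$ and $\theta$, disjoint windows are opaque independently, each with probability at least $p_{R}=e^{-wR-o(R)}$. Among the first $M=\lceil R^{2}/p_{R}\rceil$ windows on one side of the origin, one is opaque except with probability $e^{-R^{2}}$. By Eq.~(\ref{eq:barrier}), the probability of $|n|>(M+1)(2L+1)$ is then $O(T^{-2})$ up to time $T$. By the ballistic bound following Eq.~(\ref{eq:eta}), these sites contribute only $O(1)$ to $\langle n^{2}\rangle$. Hence $\langle n^{2}\rangle\le e^{2wR+o(R)}$ for $t\le T$. Choosing for each $t$ the smallest $R$ with $T\ge t$, we obtain
\begin{equation}
b\equiv\limsup_{t\to\infty}\frac{\ln(1+\langle n^{2}\rangle)}{\ln t}\le16\,w\ell .
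\label{eq:b}
\end{equation}

Let Eq.~(\ref{eq:typ}) hold at $u$. As $e^{-R/(2\ell)}\le T^{-4}$, the central window is opaque with probability at least $1/2$. So is any other window, because a translation by $m$ sites amounts to $\beta\to\beta+m$. We apply Eq.~(\ref{eq:master}) to the indicator of this event. At $u'$, each window is opaque with probability at least $\exp[-(\sqrt{\ln2}+\delta\sqrt{L}/\sigma)^{2}]$, so $w=\delta^{2}/\sigma^{2}$. Equation~(\ref{eq:b}) gives, \emph{for any two points $u\ne u'$,}
\begin{equation}
\xi_{\rm typ}(u)\ge\frac{b(u')\,\sigma^{2}}{16\,|u-u'|^{2}} .
\label{eq:R3}
\end{equation}
Either the critical law $b(u_{c})=2/3$, or a diffusive phase ($b=1$) reaching $u_{c}$, therefore implies $\nu\ge2$ for the typical length too. Conversely, if $\xi_{\rm typ}$ diverges with an exponent $\nu<2$, then $b(u')=O(|u'-u_{c}|^{2-\nu})$ on the other side of $u_c$. The insulator is then bordered by a subdiffusive regime instead of a metal.

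In order to see how far universality fails, we now vary the perturbation. In case B, the two components of $g_{n}$ are independent stationary Gaussian sequences with spectral density $G(k)\ge{\rm const}\times|k|^{\gamma}$ on $[-\pi,\pi]$, where $-1<\gamma<1$. Let $\Sigma$ be their covariance matrix on the window and $\mathbf{1}$ the vector of ones. The proof of Eq.~(\ref{eq:master}) is unchanged, with $B=\delta^{2}\,\mathbf{1}^{\sf T}\Sigma^{-1}\mathbf{1}/(2\sigma^{2})$. For any real vector $c$ supported in the window, the Cauchy-Schwarz inequality in Fourier space gives
\[
(c^{\sf T}\mathbf{1})^{2}\le(c^{\sf T}\Sigma c)\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,\frac{\min(2L,\pi/|k|)^{2}}{G(k)} .
\]
The integral is $O(L^{1+\gamma})$, and $c=\Sigma^{-1}\mathbf{1}$ yields $B=O(\delta^{2}L^{1+\gamma})$. The proof of Eq.~(\ref{eq:R2}) then applies, under the same assumptions, with $1/z<y<2\zeta/(1+\gamma)$. Hence
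\begin{equation}
\nu\ge\frac{2}{1+\gamma}.
\label{eq:R4}
\end{equation}
This is a rigorous dynamical form of the criteria proposed for correlated disorder~\cite{WH}. The bound grows without limit as $\gamma\to-1$, so no finite exponent can describe all these weak perturbations.

The last two cases keep the kicks of Eq.~(\ref{eq:H}) and modify the dispersion relation. In case C, we add to the $\phi_{n}$ independent phases $\Delta_{n}$ with density proportional to $e^{\lambda\cos\Delta}$. This interpolates between fully random phases ($\lambda=0$) and the free atom ($\lambda\to\infty$). Equation~(\ref{eq:holder}) holds with $S=\pm\sum\cos\Delta_{n}$, summed over the $N=2L+1$ sites of the window. Since $\Psi''$ is a variance, $\Psi''\le N$, and $\Psi(y)-Ny^{2}/2$ is concave and vanishes at $y=0$. The exponent in Eq.~(\ref{eq:holder}) is thus at most $(\mu-1)N\delta^{2}/2$. Equations~(\ref{eq:R1}), (\ref{eq:R2}) and (\ref{eq:R3}) follow, with $u$ replaced by $\lambda$ and $\sigma$ by 1. Any transition driven by $\lambda$ has $\nu\ge2$.

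In case D, each $\phi_{n}$ is independently replaced, with probability $\varrho>0$, by $\alpha n$. We require only that neither $\alpha$ nor any of the four numbers $\alpha\pm\omega_{2}\pm\omega_{3}$ be a multiple of $2\pi$. If all phases are replaced, we obtain the solvable linear rotor~\cite{Maryland}:
\begin{multline*}
U(t,s)=e^{-i\alpha n(t-s)}\\
\times\exp\Big(-\frac{iK}{\kbar}\,{\rm Re}\Big[e^{i(x-\alpha s)}\sum_{j=s}^{t-1}[1+\varepsilon f(j)]e^{i\alpha j}\Big]\Big).
\end{multline*}
The sum consists of five bounded geometric sums. Up to a diagonal phase, $U(t,s)$ is thus a single kick whose strength is at most some $\kappa_{0}$, independent of $s$ and $t$. Therefore $Z\le\eta_{R-r}(\kappa_{0})$, which is smaller than any exponential of $R$. It follows that a window in which all phases have been replaced is opaque for \emph{every} $\ell>0$, once $R$ is large. Such windows occur independently with probability $\varrho^{2L+1}$, so $w=2\ln(1/\varrho)$. Letting $\ell\to0$ in Eq.~(\ref{eq:b}) gives
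\begin{equation}
b=0\quad\text{for all }K,\ \varepsilon\text{ and }\varrho>0.
\label{eq:R5}
\end{equation}
The energy grows more slowly than any power of time, so there is neither a metal nor a $t^{2/3}$ critical point.

The results are collected in Table~\ref{tab}. For every $\sigma>0$, the bound $\nu\ge2$ is three times the general 3D bound $2/d$, and lies seven standard deviations above the value measured in Ref.~\cite{Lopez}. Dimension and symmetry therefore do not determine the critical behavior of the quasiperiodic kicked rotor. Cases A to C use only the boundedness of $f(t)$, so they hold for any number of frequencies and exclude the 4D value of Ref.~\cite{Madani} under the same perturbations. We have not proved that the perturbed rotors have a transition, nor computed their exponent. We have proved that they cannot have the accepted one.

Nothing here contradicts the measurements themselves, which concern $\sigma=0$. Two heuristic remarks suggest why the limitation has gone unnoticed. First, in the unperturbed rotor $\phi_{m+n}-\phi_{m}=\kbar n^{2}/2+n\kbar(m+\beta)$, so the surroundings of layer $m$ are fixed by the single angle $\kbar(m+\beta)$. The layering is quasiperiodic in all nine sets of Ref.~\cite{Lopez}, and Luck's criterion~\cite{Luck} then requires only $\nu>1$. Second, the instability is slow. The usual critical window, of width $t^{-1/(3\nu)}$, becomes narrower than $\sigma t^{-1/6}$ only for $t\sim\sigma^{-6\nu/(2-\nu)}\approx\sigma^{-22}$, and the ratio of the two widths changes by about 8\% between 30 and 150 kicks. For correlated noise with $\gamma=-1/2$, the same estimate gives $t\sim\sigma^{-8}$. Momentum-state lattices, in which each coupling is set separately~\cite{Gadway}, would be a natural place to look for this crossover.

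\end{document}
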